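\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\title{\textbf{The Slow Decay of Trains of Peakons for the Viscous Degasperis-Procesi and Camassa-Holm Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a small viscosity $\nu$ wears down a train of peakons. For the $b$-family with $b\ge2$, and data close to any positive multipeakon, the train decays on the time scale $\nu^{-(b-1)/2}$. Each peakon leaves a low shelf, through which the next one travels. The amplitudes and the shelves obey a closed system whose coefficients come from the Falkner-Skan equation. For the Degasperis-Procesi equation we treat every finite nonnegative momentum and all large times. The solution becomes a sum of peakons of heights $c_ne^{-2\nu t}$, and the shelves form a staircase which records the numbers $c_n$.
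\end{abstract}

\section{Introduction}
The viscous $b$-family of shallow water equations
\begin{equation}\label{eq}
m_t+um_x+bu_xm=\nu m_{xx},\qquad m=u-u_{xx},\qquad (t,x)\in\R_+^*\times\R,
\end{equation}
contains two completely integrable equations when $\nu=0$: the Camassa-Holm (CH) equation for $b=2$ and the Degasperis-Procesi (DP) equation for $b=3$ (see \cite{CH,DHH}). Setting $p=b-1$ and $G=\frac12e^{-|x|}$, we have $u=G*m$ and
\begin{equation}\label{cons}
m_t+\Big(um+\frac p2(u^2-u_x^2)\Big)_x=\nu m_{xx}.
\end{equation}
Hence the mass $M=\int m=\int u$ is conserved. We always take $m_0$ in the set $\mathcal M^+$ of finite nonnegative measures.

For $\nu=0$ the equation has the \emph{peakons} $ce^{-|x-ct|}$ as solitary waves. It also has \emph{multipeakons}
\begin{equation}\label{multi}
\bar u(t,x)=\sum_{n=1}^Na_n(t)e^{-|x-\bar x_n(t)|},\qquad a_n>0,\quad \bar x_1>\dots>\bar x_N,
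\end{equation}
which separate, as $t\to+\infty$, into peakons of speeds $\bar c_1>\dots>\bar c_N>0$.

The inviscid stability theory is well developed. Orbital stability of one peakon is due to Constantin and Strauss \cite{CS} for CH, to Lin and Liu \cite{LL} for DP, and to Chen and Qiao \cite{CQ} for all $b>1$. Ordered trains were treated by El Dika and Molinet \cite{EM} for CH and by Kabakouala \cite{K} for DP, along the lines of Martel, Merle and Tsai \cite{MMT}. Molinet \cite{Mo} proved asymptotic stability for DP. Eckhardt and Teschl \cite{ET} proved resolution into peakons for CH.

Much less is known about the fate of these waves under dissipation. Holm and Staley \cite[Section 7]{HS} observed numerically that a viscous peakon can keep its shape, slightly rounded at the top, while it decays. The vanishing viscosity theorems of \cite{XZ,CK} concern fixed time intervals, on which viscosity has no effect in the limit. For the KdV equation, formal perturbation theory predicts that a damped soliton decays adiabatically and leaves a \emph{shelf} behind it \cite{KM,KN}. That theory does not apply to peakons in general. For CH, for instance, $\frac{d}{dt}\|u\|_{H^1}^2=-2\nu\|u_x\|_{H^1}^2$, and the right-hand side is infinite on a peakon.

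We show that the decay is decided in a layer of width $\sqrt\nu$ at each crest. There the momentum is close to $\nu^{-1/2}Q(s)$, where $s$ is the distance to the crest divided by $\sqrt\nu$, $Q=V''$, and $V$ solves the Falkner-Skan problem
\begin{equation}\label{FS}
V'''+VV''=\frac p2\big(c^2-V'^2\big),\qquad V''>0,\qquad V'(\pm\infty)=\pm c.
\end{equation}
For each $\kappa\ge0$ there is one solution, up to translation, with $s^bQ(s)\to\kappa$ as $s\to+\infty$ (Lemma \ref{profile}). Its other tail defines the \emph{transfer function}
$$\Phi_c(\kappa)=\lim_{s\to-\infty}|s|^bQ(s)>\kappa .$$
At distance one from the crest these tails have the size
$$\e=\nu^{(b-1)/2}.$$
So a peakon which runs into a shelf of height $\e\kappa$ should leave one of height $\e\Phi_c(\kappa)$, and lose the difference in mass.

\begin{Def}[Effective System]
Let $c^0_1>\dots>c^0_N>0$ and $\kappa_0\equiv0$. The speeds $c_n(\tau)$, positions $\xi_n(\tau)$ and shelves $\kappa_n(\xi)$ are defined by $c_n(0)=c_n^0$, $\xi_n(0)=0$ and
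\begin{equation}\label{eff}
\xi_n'=c_n,\qquad c_n'=-\frac{c_n}2(\kappa_n-\kappa_{n-1})(\xi_n),\qquad \kappa_n(\xi_n)=\Phi_{c_n}\big(\kappa_{n-1}(\xi_n)\big).
\end{equation}
We denote by $T^*(c^0)\in\,]0,+\infty]$ the first positive time at which a speed vanishes or two positions meet. We set
$$\mathcal S(\tau,\xi)=\sum_{n=1}^N(\kappa_n-\kappa_{n-1})(\xi)\,\mathbf 1_{]0,\xi_n(\tau)[}(\xi).$$
\end{Def}

With $\xi$ as independent variable, \eqref{eff} is an autonomous triangular system, and it is locally Lipschitz by Lemma \ref{profile}. Our main theorem says that it governs the inviscid limit.

\begin{Theo}[Decay of a Train of $N$ Peakons]\label{T1}
Let $b\ge2$. Let $\bar u$ be a multipeakon \eqref{multi} with initial crests in $[-r_0,r_0]$ and asymptotic speeds $\bar c$. Fix $0<T<T^*(\bar c)$ and $\alpha>0$. There exists $\eta>0$ with the following property. If
\begin{equation}\label{data}
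m_0\in\mathcal M^+,\qquad \operatorname{supp}m_0\subset[-r_0,r_0],\qquad \|u_0-\bar u(0)\|_{L^2}\le\eta,
\end{equation}
then there are speeds $c^0$, with $|c^0-\bar c|\le\alpha$ and $T^*(c^0)>T$, and curves $X_n^\nu(t)$, such that the remainder in
$$u^\nu(t,x)=\sum_{n=1}^Nc_n(\e t)\,e^{-|x-X_n^\nu(t)|}+\e\,\mathcal S(\e t,\e x)+\mathcal R^\nu(t,x)$$
satisfies, as $\nu\to0$ and uniformly for $(\log\nu)^2\le t\le T/\e$,
\begin{equation}\label{concl}
\|\mathcal R^\nu(t)\|_{L^1(]\alpha t,+\infty[)}=o(1),\qquad \|\mathcal R^\nu(t)\|_{L^1(\R)}\le\alpha+o(1).
\end{equation}
Moreover $X_n^\nu(t)=\e^{-1}\xi_n(\e t)+o(t)$. The $c_n^0$ are the limiting heights of the first $N$ crests of the inviscid solution, and $c^0=\bar c$ if $u_0=\bar u(0)$.
\end{Theo}

The initial crests need not be far apart or ordered by height. The shelves carry a mass of order one, but their $L^2$ norm is $O(\sqrt\e)$. Since $\mathcal R^\nu$ is bounded, the theorem also describes $u^\nu$ in $L^2$, the energy space of DP.

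\begin{Rem}[The Decay Laws]
By scaling, the first peakon obeys $c_1'=-\frac12\Phi_1(0)\,c_1^{(5-b)/2}$. Its decay is algebraic for $b<3$ and exponential for $b=3$. For $b>3$ the solution of this equation vanishes at a finite value of $\tau$. For CH, the height of the first peakon is
$$\Big((c_1^0)^{-1/2}+\tfrac14\Phi_1(0)\sqrt\nu\,t\Big)^{-2},$$
so that energy is lost at the rate $\sqrt\nu$ and not $\nu$. For CH the loss $\Phi_c(\kappa)-\kappa$ is also strictly decreasing in $\kappa$. The second peakon is therefore sheltered by the first, and in \eqref{eff} it catches up with it if $c_2^0$ is close to $c_1^0$. For DP one has $\Phi_c(\kappa)=\kappa+4$, the peakons decouple, and $T^*=+\infty$.
\end{Rem}

For DP we can remove the restrictions on the data and on the time. Following Lundmark and Szmigielski \cite{LS}, set $I_0=1$ and
$$I_k(m)=\int_{x_1<\dots<x_k}\ \prod_{l=1}^{k-1}\big(1-e^{x_l-x_{l+1}}\big)^2\,dm(x_1)\cdots dm(x_k).$$

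\begin{Theo}[The DP Equation with Arbitrary Data]\label{T2}
Let $b=3$ and $0\ne m_0\in\mathcal M^+$. There is a finite or infinite sequence $c_1\ge c_2\ge\dots>0$ with $\sum2c_n=M$ and $\sum_kI_k(m_0)z^k=\prod_n(1+2c_nz)$. For any sequences $\nu_i\to0$ and $t_i\to+\infty$, there are points $x_n^i$ such that
$$\Big\|u^{\nu_i}(t_i)-e^{-2\nu_it_i}\sum_nc_ne^{-|\cdot-x_n^i|}\Big\|_{H^1}\to0,\qquad x_n^i=c_n\frac{1-e^{-2\nu_it_i}}{2\nu_i}+o(t_i)\ \text{ for each }n.$$
For fixed $\tau>0$, with $\xi_n=\frac{c_n}2(1-e^{-2\tau})$, we have the narrow convergence
\begin{equation}\label{stair}
\frac1\nu\,u^\nu\Big(\frac\tau\nu,\frac\xi\nu\Big)\rightharpoonup\sum_n\Big(2c_ne^{-2\tau}\delta_{\xi_n}+4\,\mathbf 1_{]0,\xi_n[}(\xi)\Big)\qquad\text{as }\nu\to0 .
\end{equation}
\end{Theo}

For a multipeakon, the $1/c_n$ are the eigenvalues of the cubic string of \cite{LS}. Letting $\tau\to+\infty$ in \eqref{stair}, we see that the wave finally leaves, on $x>0$, the staircase $4\nu\,\#\{n:\ c_n>2\nu x\}$.

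We do not treat $1<b<2$, momenta which change sign, or the motion after $T^*$, and we give no rate of convergence.

The proof of Theorem \ref{T1} uses no conservation law other than the mass. Section \ref{S3} treats one crest. It combines barriers with a compactness and rigidity argument in the spirit of Martel and Merle \cite{MM}. The rigidity is obtained in the Crocco variables of boundary layer theory \cite{OS}. Section \ref{S4} treats the peakons one after the other, starting from the right. Section \ref{S5} proves Theorem \ref{T2} by an independent method. It averages the equations for the invariants, an idea used for periodic KdV in \cite{KP}, with the help of a monotone interaction functional of the kind used in \cite{Tao}.

\section{Preliminaries}
Throughout, $b\ge2$, so that $p\ge1$. We put
$$\Lambda=\log(1/\nu),\qquad L=8b\Lambda,\qquad q=\frac1{2p},\qquad \mathcal L=\partial_t+u\partial_x-\nu\partial_x^2 .$$
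The viscosity is as small as needed. Constants $C$ do not depend on $\nu$ or $t$, and $o(\cdot)$ refers to $\nu\to0$, uniformly in $t$ and $x$. The \emph{mass} of a set is the integral of $m$ over it. We use the functions
$$u_\ell=u-u_x=\int_{-\infty}^xe^{x'-x}m\,dx',\qquad u_r=u+u_x=\int_x^{+\infty}e^{x-x'}m\,dx' .$$
They take values in $[0,M]$, and in particular $|u_x|\le u\le M/2$.

For $\nu=0$ and $m_0\in\mathcal M^+$, there is a unique global weak solution with $u\in C(\R_+;H^1)$ and $m\in L^\infty(\R_+;\mathcal M^+)$, and it conserves the mass \cite[Proposition 2.2]{Mo}.

\begin{Lem}[Viscous Solutions]\label{cauchy}
For $0<\nu\le1$ and $m_0\in\mathcal M^+$, equation \eqref{eq} has a unique global mild solution. It is nonnegative, has mass $M$ and is smooth for $t>0$. Moreover:

(i) $\|\partial_x^km(t)\|_{L^\infty}\le C_k\nu^{-(k+1)/2}$ for $t\ge1$. If $\operatorname{supp}m_0\subset[-r_0,r_0]$, then also $\int e^xm\le Ce^{Ct}$ and $m\le C\nu^{-1/2}e^{Ct-x}$ for $t\ge1$.

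(ii) $t\mapsto m(t)$ is uniformly continuous for the bounded Lipschitz distance, uniformly in $\nu$.

(iii) If $\nu\to0$ and the data converge narrowly, then $m(t)$ converges narrowly to the inviscid solution, locally uniformly in $t$.
\end{Lem}

\begin{proof}
The flux in \eqref{cons} is a bounded quadratic map on $L^1$. So the Duhamel formula has a unique local solution in $L^\infty_tL^1_x$, which is smooth for $t>0$. It is nonnegative by approximation and the maximum principle, and global by conservation of mass. The same formula gives (ii). Point (iii) follows from (ii), Helly's theorem applied to $u_x$, and uniqueness for $\nu=0$.

For (i), take a curve with $\dot X=u(t,X)$ and set
\begin{equation}\label{resc}
\tilde m(t,s)=\sqrt\nu\,m(t,X+\sqrt\nu s),\qquad \tilde u(t,s)=\big(u(t,X+\sqrt\nu s)-\dot X\big)/\sqrt\nu .
\end{equation}
Then
\begin{equation}\label{inner}
\tilde m_t+\tilde u\tilde m_s+b\tilde u_s\tilde m=\tilde m_{ss},
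\end{equation}
with $|\tilde u_s|\le M$, $\tilde u(t,0)=0$ and $\tilde u_{ss}=\sqrt\nu u-\tilde m$. Interior parabolic estimates bound $\tilde m$ by its local $L^1$ norm over the preceding unit of time. The last relation allows us to iterate them. Finally $\frac d{dt}\int e^xm\le(bM+1)\int e^xm$.
\end{proof}

The next lemma is proved in \cite{LS} for $b=3$. The invariant used below is recalled in \cite[Proposition A.1]{CQ}.

\begin{Lem}[Scattering of Multipeakons]\label{scat}
For a multipeakon \eqref{multi}, $a_n(t)$ and $\bar x_n(t)/t$ tend to a limit $\bar c_n$, and $\bar c_1>\dots>\bar c_N>0$.
\end{Lem}

\begin{proof}
The equations are $\dot{\bar x}_n=\bar u(\bar x_n)$ and $\dot a_n=pa_n\sum_ka_k\operatorname{sgn}(\bar x_n-\bar x_k)e^{-|\bar x_n-\bar x_k|}$. With $l_n=\bar x_n-\bar x_{n+1}$, they conserve $\sum a_n$ and $\prod a_n\prod(1-e^{-l_n})^p$. So the $a_n$ stay bounded below. Since $\frac d{dt}(a_1+\dots+a_n)\ge pa_na_{n+1}e^{-l_n}$, each $a_n$ has a limit $\bar c_n>0$ and each $e^{-l_n}$ is integrable. Hence $l_n\to+\infty$ and $\bar c_n\ge\bar c_{n+1}$.

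Suppose that $\bar c_i=\dots=\bar c_k$ is a maximal block with $i<k$. The gaps bordering the block grow linearly, so $a_i\le\bar c_i+Ce^{-t/C}$ and $a_k\ge\bar c_k-Ce^{-t/C}$. Then $\bar x_i-\bar x_k$ is bounded above, a contradiction.
\end{proof}

\begin{Lem}[Profiles and Transfer Function]\label{profile}
For every solution of \eqref{FS}, $|s|^bV''(s)$ has finite limits as $s\to\pm\infty$. For each $c>0$ and $\kappa\ge0$, there is exactly one solution, up to translation, whose limit at $+\infty$ is $\kappa$. Its limit $\Phi_c(\kappa)$ at $-\infty$ satisfies $\Phi_c(\kappa)>\kappa$ and
$$\Phi_c(\kappa)=c^{\frac{3-b}2}\Phi_1\big(c^{\frac{b-3}2}\kappa\big),\qquad 0\le\Phi_1(\kappa')^{1/p}-\Phi_1(\kappa)^{1/p}<\kappa'^{1/p}-\kappa^{1/p}\quad\text{for }\kappa<\kappa'.$$
If $b=3$, then $\Phi_c(\kappa)=\kappa+4$.
\end{Lem}

The proof is in the Appendix. We write $Q_{c,\kappa}=V''$ for this solution, normalized by $V'(0)=0$.

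\section{Decay of a single peakon}\label{S3}
In this section $t\ge1$, and $X$ is a curve which moves slightly faster than the fluid:
\begin{equation}\label{curve}
\dot X=u(t,X)+W(t),\qquad 0<W\le1 .
\end{equation}
We set
$$y=x-X,\qquad s=y/\sqrt\nu,\qquad z=e^{|y|}-1,\qquad j=1-e^{-|y|},\qquad \omega=j^{-b}.$$
The sign $\pm$ is that of $y$. Let $u_*=u_r$ for $y>0$ and $u_*=u_\ell$ for $y<0$, and put $I=\int_0^{|y|}e^{y'}u_*(X\pm y')\,dy'$. Then $e^{|y|}u=u(X)+I$, and so
\begin{equation}\label{drift}
\dot X-u=zu+W-I=j\dot X+e^{-|y|}(W-I).
\end{equation}
Since $\omega'/\omega=\mp b/z$, the function $f=m/\omega$ solves, in the variables $(t,y)$,
\begin{equation}\label{M}
\begin{gathered}
\mathcal Pf:=f_t+Af_y-\nu f_{yy}+Bf=0,\\
A=u-\dot X\pm\frac{2b\nu}z,\qquad B=\pm b\Big(u_*+\frac{W-I}z\Big)-\nu\frac{\omega''}\omega .
\end{gathered}
\end{equation}
Here $0\le\nu\omega''/\omega\le(b^2+b)s^{-2}$, because $zj\ge y^2$. Note that $I/z$ is an average of $u_*$ with a weight increasing in $|y|$. So a bound $u_*\le C(|s|^{-\vartheta}+\gamma)$ with $0<\vartheta\le1/2$ gives a bound of the same form for $I/z$.

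\subsection{Estimates on both sides of the crest}
Define
$$\sigma(t,x)=\int_{-\infty}^xe^{p(x'-X)}m\,dx',\qquad \mathcal B(t)=\int_{-\infty}^X\sigma^2\,dx .$$
Monotonicity of $\sigma$ and H\"older's inequality give, for $y'>0$,
\begin{equation}\label{holder}
\sigma(X-y')\le(\mathcal B/y')^{1/2},\qquad u_\ell(X-y')\le Ce^{y'}(\mathcal B/y')^{q}.
\end{equation}

\begin{Lem}[Concentration Behind the Crest]\label{core}
Let $0<\eta\le1\le L'$. At any time when $u_\ell\le\eta$ on $[X-L',X-\eta]$, we have
$$\dot{\mathcal B}\le-\big(u(X)-C\eta\big)\mathcal B+C\big(W+\sqrt\nu+e^{-L'}\big).$$
\end{Lem}

\begin{proof}
Let $c=u(X)$ and $\Pi=\int_{-\infty}^xe^{p(x'-X)}u_\ell m\,dx'$. Equation \eqref{eq} gives
$$\mathcal L\sigma=-p\dot X\sigma+p\Pi-2p\nu\sigma_x+p^2\nu\sigma .$$
Multiply by $2\sigma$ and integrate. The viscous boundary term is $2\nu\sigma m(X)\le C\sqrt\nu$, so
$$\dot{\mathcal B}\le\int_{-\infty}^X\big((u_x-2pc)\sigma^2+2p\sigma\Pi\big)\,dx+C(W+\sqrt\nu).$$
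The region $x<X-L'$ contributes $O(e^{-L'})$. On $[X-L',X]$ we have $\sigma\le u_\ell\le\sigma+C\eta$. Integrating $(e^{-x}u)_x=-e^{-x}u_\ell$ gives $u\le c+C\eta$ there. Therefore
$$u_x\le c-\sigma+C\eta,\qquad \Pi\le\tfrac12\sigma^2+C\eta\sigma+Ce^{-L'}.$$
The integrand is thus at most $\big[-c-(p-1)(2c-\sigma)+C\eta\big]\sigma^2+Ce^{-L'}\sigma$. We conclude by noting that $\sigma\le u_\ell(X)\le2c$.
\end{proof}

In the rest of this section $W=R\sqrt\nu$, where $R$ is a constant.

\begin{Lem}[Barrier in Front of the Crest]\label{front}
Given $\lambda,\kappa_*,L_0>0$, there are $R_0$ and $C_*$ such that the following holds for $R\ge R_0$. Suppose that $u(X)\ge\lambda$ on $[t_1,t_2]$. Suppose that $m\le\kappa_*\e$ for $0\le y\le L$ at time $t_1$, and for $L_0\le y\le L$ at all times. Then $m\le C_*\e\omega$ for $0<y\le L$ on $[t_1,t_2]$.
\end{Lem}

\begin{proof}
For $0<s\le1$, Lemma \ref{cauchy} gives $f\le C_0\e$. Take $C_*=4\max(C_0,\kappa_*)$, and consider the times up to which $f\le C_*\e$ on $]0,L]$. On $]0,L_0]$ we then have $u_r\le\min(M,Cs^{-p})\le Cs^{-1/2}$. By \eqref{drift} and \eqref{M}, for $\sqrt\nu\le y\le L_0$,
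$$A\le-\sqrt\nu\Big(\frac{s+R}C-C\sqrt s\Big),\qquad B\ge\frac R{Cs}-\frac C{\sqrt s},$$
where $C$ does not depend on $R$. For large $R$ this gives $A\le-\sqrt\nu(s+R)/(2C)$ and $B\ge-2C(s+R)^{-1/2}$, because $B\ge0$ when $s\le R$.

Let $h=16C^2(s+R)^{-1/2}$. Then $Ah_y\ge4C(s+R)^{-1/2}$ and $\nu(h_{yy}+h_y^2)=O((s+R)^{-5/2})$. So $\mathcal Pe^h\ge0$ and $e^h\le2$ for large $R$. The maximum principle yields $f\le\frac14C_*\e e^h\le\frac12C_*\e$, and the lemma follows by continuity.
\end{proof}

Away from the crest, $f$ is essentially transported from right to left. Let $D_+$ be the interval $S\sqrt\nu\le y\le L/2$, and let $D_-$ be the interval $-L\le y\le-S\sqrt\nu$.

\begin{Lem}[Transport of the Tails]\label{tail}
There is $K_0=K_0(\lambda,b)$ with the following property. Fix a side $\pm$ and $\delta>0$. Suppose that during $[t-K_0\Lambda,t]$ we have $u(X)\ge\lambda$, and $u_*\le C(|s|^{-q}+\nu^\delta)$ between $0$ and the far end of $D_\pm$. Let $S\ge S_0$ be fixed, with $S_0$ large. Suppose that during the same time $0\le f_-\le f\le f_+\le\nu^{-1}$ at the right end of $D_\pm$, and $f\le f_*$ at its left end. Then at time $t$, in $D_\pm$,
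$$e^{-H}f_--\mathcal E\le f\le e^Hf_++\mathcal E .$$
Here $H=C'S^{-q}+o(1)$, with $C'$ independent of $S$, and $\mathcal E=(f_-+f_*)\zeta+o(\e)$, where $\zeta=S/s$ in $D_+$ and $\zeta=e^{|y|-L}$ in $D_-$.
\end{Lem}

\begin{proof}
Put $\mathfrak e=|s|^{-q}+\nu^\delta$. If $S_0$ is large, then in $D_\pm$
$$A\le-\lambda j/2,\qquad |B|\le C_1\mathfrak e,\qquad \nu/j^2\le2/S_0^2 .$$
Let $h\ge0$ vanish at the right end and satisfy $h'=-4C_1\mathfrak e/(\lambda j)$. Then $h\le H$, $Ah'\ge2C_1\mathfrak e$ and $\nu(|h''|+h'^2)\le C\mathfrak e/S_0^2\le C_1\mathfrak e$. Hence $e^h$ is a supersolution of \eqref{M} and $e^{-h}$ is a subsolution.

The function $\zeta_0=z^{\mp1}$ satisfies $\zeta_0'=-\zeta_0/j$, and so $\mathcal P\zeta_0\ge\frac\lambda4\zeta_0$. Thus $\zeta_0$ and $e^{-\lambda t/4}\zeta_0$ are supersolutions. A multiple of the first, bounded by $(f_-+f_*)\zeta$, takes care of the left end. A multiple of the second takes care of the initial values, which are at most $\nu^{-1}$. Since $\max\zeta_0/\min\zeta_0\le e^L/\sqrt\nu$, this last term is $o(\e)$ at time $t$ if $K_0$ is large. The maximum principle concludes the proof.
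\end{proof}

\subsection{A rigidity property of the layer}

\begin{Lem}[Ancient Solutions Are Steady]\label{liou}
Let $\tilde m>0$ solve \eqref{inner} for $t\le0$, with
$$\int_\R\tilde m=2c,\qquad \tilde u_s=-c+\int_s^{+\infty}\tilde m .$$
Assume that $\tilde u(t,0)$, $\tilde m$ and all the $s$-derivatives of $\tilde m$ are bounded. Assume also that, for some $\kappa\ge0$ and $0<\vartheta<1$,
$$|s^b\tilde m-\kappa|\le Cs^{-\vartheta}\quad(s\ge1),\qquad C^{-1}\le|s|^b\tilde m\le C\quad(s\le-C).$$
Then $\tilde m(t,s)=Q_{c,\kappa}(s-s_0(t))$, where $s_0$ is bounded in terms of these constants.
\end{Lem}

\begin{proof}
By scaling we take $c=1$. Integrating \eqref{inner}, we see that $w=\tilde u_s$ satisfies $w_t+\tilde uw_s=\frac p2P+w_{ss}$, where $P=1-w^2$. Since $w_s<0$, we may write $\tilde m=\theta(t,w)$ with $-1<w<1$. The inverse function $s(t,w)$ satisfies $s_w=-1/\theta$ and $s_t=\tilde u+\frac p2P/\theta+\theta_w$. Therefore
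\begin{equation}\label{crocco}
\Big(\frac1\theta\Big)_t+\Big(\frac{pP}{2\theta}\Big)_w-\frac w\theta+\theta_{ww}=0 .
\end{equation}
The bounds behind the crest give $\theta\le C(1-w)^{b/p}$. Interpolating between the derivatives of $\tilde m$ and $\int_s^{+\infty}\tilde m$, we also get $\theta\le C_\gamma(1+w)^{1-\gamma}$ for every $\gamma>0$.

Let $\theta_1=\theta$, and let $\theta_2$ be a translate of $\theta$ into the past. Put $\Delta=|1/\theta_1-1/\theta_2|$ and $\Gamma=|\theta_1-\theta_2|=\theta_1\theta_2\Delta$. Kato's inequality gives
\begin{equation}\label{kato}
\Delta_t+\big(\tfrac p2P\Delta\big)_w-w\Delta-\Gamma_{ww}\le0 .
\end{equation}
We test it with $\psi=(1+w)^\beta(1-w)^{1+\mu}$, where $1/(p+\vartheta)<\beta<1/p$, $\beta>(1-\vartheta)/p$, and $\mu>0$ is small.

The integral $\int\Delta\psi\,dw$ converges uniformly in $t$, and is bounded. Near $w=1$ this follows from $dw/\theta=-ds$ and $1-w\le C|s|^{-p}$. Near $w=-1$, if $\kappa=0$, it follows in the same way from $1+w\le Cs^{-p-\vartheta}$. If $\kappa>0$, the leading terms of $1/\theta_1$ and $1/\theta_2$ coincide, and $\Delta\le C(1+w)^{-1-(1-\vartheta)/p}$.

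If we cut $\psi$ off at distance $r$ from $\pm1$, the errors tend to zero with $r$, by this convergence and by the two bounds on $\theta$. Moreover
$$\frac p2P\psi'+w\psi=-\frac12\Big[(1-p\beta)(1-w)+(p+p\mu-1)(1+w)\Big]\psi$$
and
$$\Gamma\psi''\le\frac{2\mu\,\theta_1\theta_2}{(1-w)^2}\Delta\psi\le C\mu(1-w)^{2/p}\Delta\psi .$$
For small $\mu$ the last term is absorbed by half of the negative one. When $p=1$, this uses the factor $1-w$. Hence $\frac d{dt}\int\Delta\psi\le-C^{-1}\int\Delta\psi$ on $]-\infty,0]$. A bounded nonnegative function with this property is zero.

So $\theta$ does not depend on $t$. By \eqref{crocco}, $V=\frac p2P/\theta+\theta_w$ satisfies $V_w=w/\theta$, that is $V_s=-w$. Thus $V$ solves \eqref{FS}, and Lemma \ref{profile} identifies it. The tail bounds control the point $s_0$ where $w=0$.
\end{proof}

\subsection{The transfer law}

\begin{Pro}[Transfer Across the Crest]\label{transfer}
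Let $\kappa\ge0$ be a bounded Lipschitz function, and let $0<\delta<1/4$. Suppose that on a time interval $[t_1,t_2]$, which may depend on $\nu$:

(H1) $c(t):=u(t,X)\ge\lambda$;

(H2) $m\le C\e\omega$ for $0<y\le L$, and $m=\e\kappa(\e X)+o(\e)$ for $L/8\le y\le L$;

(H3) $u_\ell\le C\nu^\delta$ for $-L\le y\le-2\nu^\delta$.

\noindent Then there is $K_1=K_1(\lambda,b)$ such that, on $[t_1+K_1\Lambda,t_2]$,
\begin{equation}\label{out}
m\le C\e\omega\ \text{ for }|y|\le\frac L2,\qquad m=\e\Phi_c\big(\kappa(\e X)\big)+o(\e)\ \text{ for }-\frac L2\le y\le-\frac L8 .
\end{equation}
Moreover there is a function $\tilde c=c+o(1)$ such that, with $\kappa=\kappa(\e X)$,
\begin{equation}\label{law}
\frac{d\tilde c}{dt}=-\frac\e2\,c\,\big(\Phi_c(\kappa)-\kappa\big)+o(\e).
\end{equation}
\end{Pro}

\begin{proof}
\emph{Step 1: compactness.} By Lemma \ref{core}, $\mathcal B\le C\sqrt\nu$ after the time $t_1+\Lambda/\lambda$. Then \eqref{holder}, (H2) and (H3) give
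\begin{equation}\label{tight}
u_*\le C(|s|^{-q}+\nu^\delta)\qquad\text{for }-L\le y\le L/2 .
\end{equation}
Let $\chi_0$ equal $1$ on $[-1,1]$ and vanish outside $[-2,2]$. By \eqref{tight} and \eqref{cons}, $\int\chi_0(y)m$ equals $2c+o(1)$, and its derivative is $O(\nu^\delta)$. So $c$ varies by $o(1)$ over times $O(\Lambda)$. The same is true of $\kappa(\e X)$.

Take $\nu\to0$ and times $t_\nu\ge t_1+(1+1/\lambda)\Lambda$. Consider the functions \eqref{resc} at the times $t_\nu+t$, $t\le0$. Here $\tilde u(t,0)=-R$. By Lemma \ref{cauchy}, a subsequence converges locally uniformly, with its $s$-derivatives, to an ancient solution of \eqref{inner}. We may assume that $c(t_\nu)\to c$ and $\kappa(\e X(t_\nu))\to\kappa$. From \eqref{tight} and $u_x=u_r-u=u-u_\ell$, the limit satisfies $\tilde u_s=-c+\int_s^{+\infty}\tilde m$ and $\int\tilde m=2c$. It is positive by the strong maximum principle. Since this holds for every sequence, $\sqrt\nu\,m$ is bounded above and below at $s=-S_0$, uniformly in $\nu$ and $t$.

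\emph{Step 2: identification of the limit.} We wait a further time $(K_0+1)\Lambda$. Apply Lemma \ref{tail} in $D_-$, with $S=S_0$ and $f_*=\nu^{-1}$. Since $e^{-L/2}=\nu^{4b}$, it gives
$$\e/C\le f\le C\e\qquad\text{for }-L/2\le y\le-S_0\sqrt\nu .$$
With Lemma \ref{cauchy}, this proves the first part of \eqref{out}. Next apply Lemma \ref{tail} in $D_+$, with $f_\pm=\e(\kappa+o(1))$ and $f_*=C\e$. In the limit, $|s^b\tilde m-\kappa|\le C(S^{-q}+S/s)$ for all $s\ge S\ge S_0$, and we choose $S=\sqrt s$. Lemma \ref{liou} now shows that every limit is a bounded translate of $Q_{c,\kappa}$.

\emph{Step 3: the outgoing shelf.} By Step 2 and the slow variation of $c$ and $\kappa$, the value of $f/\e$ at $s=-S$ satisfies
$$|f/\e-\Phi_c(\kappa)|\le\rho(S)+o(1)$$
throughout any window of length $K_0\Lambda$. Here $\rho(S)\to0$ as $S\to+\infty$. We apply Lemma \ref{tail} in $D_-$ once more, let $\nu\to0$ and then $S\to+\infty$. This gives the second part of \eqref{out}.

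Finally let $\tilde c=\frac12\int\chi(y)m$, where $\chi$ passes from $1$ to $0$ on $L/4\le|y|\le L/4+1$. Then $\tilde c=c+o(1)$. On the support of $\chi'$ we have $u=O(\e)$, so \eqref{cons} gives $\frac d{dt}\int\chi m=-c\int\chi'm+o(\e)$. This is \eqref{law}.
\end{proof}

\section{Decay of the trains of peakons}\label{S4}
\subsection{Formation of the train}
We first follow the solution up to times of order $\Lambda$. The one-sided moments used below are related to those of \cite{CQ}.

\begin{Lem}[Initial Stage]\label{form}
Let $K\ge2$ and $\rho>0$. There are $\delta_0,t_0,\eta>0$ such that, under \eqref{data}, there exist curves $Z_n$ on $[t_0,K\Lambda]$, and speeds $c^0$ independent of $\nu$, with the following properties:

(i) $\dot Z_n=u(Z_n)+O(e^{-\delta_0t})$, $Z_n(t_0)=\bar x_n(t_0)$ and $u(Z_n)=c_n^0+O(e^{-\delta_0t})+o(1)$;

(ii) the set of $x\ge\bar c_Nt/2$ with $|x-Z_n|\ge e^{-\delta_0t}$ for all $n$ has mass $O(e^{-\delta_0t})$;

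(iii) $|c^0-\bar c|\le\rho$ and $|M-2\sum c_n^0|\le\rho$.
\end{Lem}

\begin{proof}
We choose, in this order: small rates $\delta_1\gg\dots\gg\delta_{N+1}>0$, with $\delta_1\le1/(4bK)$; a small $\eta_1$; a number $y_0$ with $Me^{1-y_0}\le\eta_1$; a large $t_0$; and $\eta$. The constants $C$ below do not depend on $t_0$. Put
$$W_n=e^{-\delta_nt},\qquad \beta_n=16b\,\delta_n/\bar c_N<1,$$
so that $\nu\le W_n^{4b}$ for $t\le K\Lambda$. Let $Z_n$ solve \eqref{curve} with $W=W_n$ and $Z_n(t_0)=\bar x_n(t_0)$. We argue on an interval starting at $t_0$ on which
\begin{equation}\label{boot}
|u(Z_n)-\bar c_n|\le\eta_1,\qquad\text{and the mass outside }\bigcup_n[Z_n-\eta_1,Z_n+W_n^2]\text{ is at most }\eta_1 .
\end{equation}
By Lemmas \ref{cauchy} and \ref{scat}, this holds at $t_0$ with $\eta_1/4$ as the bound. It implies $|Z_n-\bar c_nt|\le3\eta_1t$, so the gaps between the $Z_n$ are at least $t/C$.

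\emph{Behind the crests.} Let $\mathcal B_n$ be the functional $\mathcal B$ of the curve $Z_n$. Comparison with $\bar u$ gives $\mathcal B_n(t_0)\le W_n(t_0)$. Lemma \ref{core}, with $L'=t/C$, gives $\dot{\mathcal B}_n\le-\frac{\bar c_N}2\mathcal B_n+CW_n$. Hence $\mathcal B_n\le CW_n$. By \eqref{holder}, the interval $[Z_n-y_0-1,Z_n-W_n^{1/2}]$ has mass at most $CW_n^{1/4}$.

\emph{Between the crests.} Let $\chi$ decrease from $1$ to $0$ on $[-y_0-1,-y_0]$. With $y=x-Z_n$, set
$$\mathcal F_n=\int\psi_nm,\qquad \psi_n=(1-e^{-y})_+^b\,e^{\beta_ny}\,\chi(x-Z_{n-1}),$$
where the last factor is omitted if $n=1$. These integrals vanish for $\bar u(t_0)$, so we may assume $\mathcal F_n(t_0)\le W_n(t_0)^{3b}$. For $n=1$ this uses the exponential moment of Lemma \ref{cauchy}. We have
$$\dot{\mathcal F}_n=\int m\,(\partial_t+u\partial_x-pu_x+\nu\partial_x^2)\psi_n .$$
Apart from the viscous terms and the derivatives of $\chi$, the operator multiplies $\psi_n$ by
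$$\Big(\frac bz+\beta_n\Big)(u-\dot Z_n)-pu_x\le2b\eta_1-\beta_n\dot Z_n .$$
For $y\ge y_0$ this inequality holds because $|u_x|\le u\le2\eta_1$ on the support of $\psi_n$. For $0<y\le y_0$ it follows from \eqref{drift}, from $\beta_n+p\le b$, and from $I\le2\eta_1z+2MW_n^2\le2\eta_1z+W_n$. As $b\ge2$, the viscous terms which do not differentiate $\chi$ contribute at most $C\nu(1+\mathcal F_n)$, or are supported where $\chi$ varies. Therefore
$$\dot{\mathcal F}_n\le-4b\delta_n\mathcal F_n+C\nu+Ce^{2\beta_n\bar c_1t}W_{n-1}^{1/4},$$
without the last term if $n=1$. Since $\delta_n\ll\delta_{n-1}$, we get $\mathcal F_n\le CW_n^{3b}$. So $[Z_n+W_n^2,Z_{n-1}-y_0-1]$ has mass at most $CW_n^b$, with $Z_0=+\infty$.

The same computation shows that $\int e^{\beta_{N+1}(x-\bar c_Nt/4)}\chi(x-Z_N)m$ stays bounded. So $[\bar c_Nt/2,Z_N-y_0-1]$ has an exponentially small mass. This proves (ii), for a small $\delta_0$.

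By (ii) and \eqref{cons}, the mass $\int\chi_0(x-Z_n)m$ has derivative $O(e^{-\delta_0t})$ and equals $2u(Z_n)+O(e^{-\delta_0t})$. For large $t_0$ this strictly improves \eqref{boot}, which therefore holds up to $K\Lambda$. It also shows that $u(Z_n)$ varies by $O(e^{-\delta_0t})$ after time $t$. For fixed $t$, $u(t,Z_n)$ converges as $\nu\to0$ to the corresponding inviscid quantity. The latter has a limit $c_n^0$ as $t\to+\infty$. This gives (i), and (iii) follows from \eqref{boot}.
\end{proof}

\subsection{Control of the shelves}

\begin{Lem}[Persistence of a Shelf]\label{shelf}
Let $k\Lambda\le t\le t_2\le T/\e$ with $k\ge1$, and assume \eqref{data}. Let $\kappa\ge0$ be bounded and Lipschitz, and let $Y\ge0$ be a Lipschitz curve with $\dot Y\ge\gamma>0$. Suppose either that $X=+\infty$ and $\kappa=0$, or that $X$ is a $C^1$ curve with $Y+L\le X\le Ct$ and
$$m=\e\kappa(\e x)+o(\e)\quad\text{on }[X-L/2,X-L/8].$$
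Suppose that $u\le\dot Y/(4b)$ on $\Omega=[Y,X-L/4]$. Then there is a constant $k'$ such that, for $k'\Lambda\le t\le t_2$,
\begin{equation}\label{sh}
|m-\e\kappa(\e x)|\le\e\big(o(1)+Ce^{-(x-Y)/2}\big)\qquad\text{for }Y+1\le x\le X-L/8 .
\end{equation}
The constants $k'$ and $C$ do not depend on the rate in $o(\e)$.
\end{Lem}

\begin{proof}
After mollifying $\kappa$ at scale $\sqrt\e$, the difference $d=m-\e\kappa(\e x)$ satisfies
$$|\mathcal Ld|\le b|u_x|m+C\e^2u+o(\e^2).$$
With large constants $C_1$ and $K_2$, put
$$\Gamma_1=\big(C_1\e+\nu^{-K_2}e^{-\gamma t/16}\big)e^{-(x-Y)/2},\qquad \Gamma_2=\nu^{-1}e^{-\Lambda^2(x-Y)},\qquad \Gamma=\Gamma_1+\Gamma_2,$$
and let $\mathcal N(t)=\e^{-1}\sup_\Omega(|d|-\Gamma)_+$. By Lemma \ref{cauchy}, $|d|\le\Gamma$ at $x=Y$, and also at the initial time if $K_2$ is large. At the right end of $\Omega$ we have $d=o(\e)$.

Assume that $\mathcal N\le1$. We split the convolution $G*|d|$ at $Y+1$ and at $X-L/8$. Since $\Gamma_2=o(\e)$ beyond $Y+1$, we get in $\Omega$
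$$|u_x|+|u-\e\kappa(\e x)|\le2\e\mathcal N+3\Gamma_1+Ce^{-(x-Y)}+o(\e),$$
with $C$ independent of $C_1$. Using $m\le C\e+\Gamma$ and $|u_x|\le u$, we deduce that
$$|\mathcal Ld|\le bu\Gamma+C\e\Gamma_1+C\e e^{-(x-Y)}+C\e^2\mathcal N+o(\e^2).$$
On the other hand, $u\le\dot Y/(4b)$ gives $(\mathcal L-bu)\Gamma_1\ge\frac\gamma{10}\Gamma_1$ and $(\mathcal L-bu)\Gamma_2\ge0$. For large $C_1$ we obtain $\mathcal L(\pm d-\Gamma)\le C\e^2\mathcal N+o(\e^2)$. The maximum principle gives
$$\mathcal N(t)\le o(1)+C\e\int_{k\Lambda}^t\mathcal N .$$
By Gronwall's lemma, $\mathcal N=o(1)$ up to the time $t_2$. It remains to take $k'$ so large that $\nu^{-K_2}e^{-\gamma k'\Lambda/16}\le\e$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}
\emph{Choice of the constants.} Choose $0<\lambda\le\min(1,\bar c_N/4)$ and $\bar\kappa$ such that, for all $c^0$ near $\bar c$, the solution of \eqref{eff} satisfies on $[0,T]$
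$$c_n\ge4\lambda,\qquad \xi_n-\xi_{n+1}\ge4\lambda\tau,\qquad \kappa_n\le\bar\kappa .$$
We extend $\kappa_n$ by constants outside $[0,\xi_n(T)]$. Define $Y_N$ by
$$\dot Y_N=8b(\rho+\bar\kappa\e Y_N),\qquad Y_N(0)=0,$$
where $\rho\le\alpha$ is so small that $\dot Y_N\le\min(\lambda,\alpha/2)$ up to the time $T/\e$. Fix $y_1$ with $Me^{-y_1}\le\lambda/(4b)$, and let $k_0=16b/\lambda$.

The induction below determines constants $R$ and $k_0<k_1<\dots<k_N<K$. They come from Lemmas \ref{front} and \ref{shelf} and from Proposition \ref{transfer}, and they do not depend on $\delta_0$ or $\eta$. We may thus apply Lemma \ref{form} with this $K$ and $\rho$. We put $\delta=\min(\delta_0/4,1/8)$, so that its exponential errors are at most $\nu^{3\delta}$ for $t\ge\Lambda$.

For $t\ge k_n\Lambda$, define $X_n$ by
$$\dot X_n=u(X_n)+R\sqrt\nu,\qquad X_n(k_n\Lambda)=Z_n(k_n\Lambda)+y_1+1 .$$
Extend $Z_n$ continuously beyond $K\Lambda$ by $\dot Z_n=\dot X_n$. Set $Y_{n-1}=Z_n+y_1$ for $1\le n\le N$, and $X_0=+\infty$. Consider the following conditions:

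(G1) $\dot Z_n\ge2\lambda$, $Z_n-Z_{n+1}\ge2\lambda t$ and $Z_N\ge3\lambda t$;

(G2) every interval of length at most one in $[Z_N-\lambda t,+\infty[$, at distance at least $\nu^\delta$ from all the $Z_n$, has mass at most $\nu^\delta$;

(G3) $u\le\dot Y_N/(4b)$ on $[Y_N,Z_N-L/8]$.

\noindent By Lemma \ref{form} they hold on $[k_0\Lambda,K\Lambda]$. Let $t^*\in[K\Lambda,T/\e]$ be the supremum of the times up to which they hold. We work on $[k_0\Lambda,t^*]$.

\emph{Induction on $n$.} We prove \eqref{sh} for $(\kappa,Y,X)=(\kappa_n,Y_n,X_n)$, after a time $O(\Lambda)$. The condition $u\le\dot Y_n/(4b)$ of Lemma \ref{shelf} follows from (G1) and (G2) when $n<N$, and it is (G3) when $n=N$. So that lemma gives the case $n=0$. Assume the estimate with index $n-1$, from a time $k_n\Lambda$ on.

We first show that $X_n$ reaches the crest and stays there. As long as $-1\le X_n-Z_n\le y_1+1$, we have $u(X_n)\ge\lambda e^{-y_1-1}$. Lemma \ref{front} then applies with $L_0=y_1+2$, and it determines how large $R$ must be. It gives $m\le C\e\omega$ in front of $X_n$, so that $[X_n+\nu^{3\delta},X_n+2]$ has mass $o(1)$. For $t\le K\Lambda$, a mass at least $\lambda$ lies within $\nu^{3\delta}$ of $Z_n$. Hence $X_n\ge Z_n-2\nu^{3\delta}$. Moreover, when $X_n\ge Z_n$, Lemma \ref{form} gives
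$$\frac d{dt}(X_n-Z_n)\le-2\lambda\big(1-e^{-(X_n-Z_n)}\big)+C\nu^{3\delta}.$$
Thus $|X_n-Z_n|\le\nu^{2\delta}$ after a time $C\Lambda$, with $C$ independent of $\delta$. If $K$ is large this happens before $K\Lambda$, and the difference is constant afterwards.

Now (H1) follows from (G1), (H2) from the above and the induction hypothesis, and (H3) from (G2). By Proposition \ref{transfer}, the pair $(\e X_n,\tilde c)$ solves the $n$-th equations of \eqref{eff} in the time $\e t$, up to errors $o(1)$. It starts, before the time $K\Lambda$, from $(o(1),c_n^0+o(1))$. The equations are Lipschitz, since $\kappa_{n-1}$ is either zero or bounded below. Gronwall's lemma yields
\begin{equation}\label{conv}
u(t,X_n)=c_n(\e t)+o(1),\qquad X_n(t)=\e^{-1}\xi_n(\e t)+o(t).
\end{equation}
Then \eqref{out} shows that $m=\e\kappa_n(\e x)+o(\e)$ on $[X_n-L/2,X_n-L/8]$, and Lemma \ref{shelf} gives the estimate with index $n$. We take $K$ larger than all the waiting times used.

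\emph{Conclusion.} Let $K\Lambda\le t\le t^*$. By \eqref{out}, \eqref{sh} and \eqref{conv}, the restriction to $x>Y_N+1$ of
$$m-\sum_n2c_n(\e t)\delta_{X_n}-\e\mathcal S(\e t,\e\,\cdot)$$
is $o(1)$ in the bounded Lipschitz norm. For $x\ge Ct$ we use here Lemma \ref{cauchy}(i). The system \eqref{eff} conserves $\sum2c_n+\int\mathcal S\,d\xi$. So conservation of mass and Lemma \ref{form}(iii) give
\begin{equation}\label{left}
\int_{-\infty}^{Y_N+1}m\le\rho+\bar\kappa\e Y_N+o(1)=\frac{\dot Y_N}{8b}+o(1).
\end{equation}
At $t^*$, \eqref{conv} strictly improves (G1), and \eqref{left} strictly improves (G3). The masses in (G2) are at most $C\nu^{p(1/2-\delta)}=o(\nu^\delta)$. By continuity, $t^*=T/\e$.

Finally, we convolve with $G$. This maps the bounded Lipschitz norm to the $L^1$ norm, and it changes $\e\mathcal S(\e t,\e\,\cdot)$ by $O(\e)$ in $L^1$. Since $Y_N\le\alpha t/2$ and $\dot Y_N\le\alpha/2$, \eqref{left} gives \eqref{concl}.\hfill$\square$

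\section{The DP equation with arbitrary data}\label{S5}
Here $b=3$. With $h=G*u^2$ and $v=(4-\partial_x^2)^{-1}u$, we have $v_t=-\frac12h_x+\nu v_{xx}$. Direct computations give three balance laws:
\begin{equation}\label{laws}
\begin{aligned}
(\partial_t-\nu\partial_x^2)u+\partial_xJ_1&=0,&J_1&=\tfrac12u^2+\tfrac32h,\\
(\partial_t-\nu\partial_x^2)\mathsf e+\partial_xJ_2&=-2\nu\big(u_x^2-12v_x^2-3v_{xx}^2\big),&J_2&=\tfrac23u^3-3v_xh_x,\\
(\partial_t-\nu\partial_x^2)u^3+\partial_xJ_3&=-6\nu uu_x^2,&J_3&=\tfrac34u^4+\tfrac94(h^2-h_x^2).
\end{aligned}
\end{equation}
Here $\mathsf e=u^2-12v^2-3v_x^2$. The energy $E(u)=\int\mathsf e$ is equivalent to $\|u\|_{L^2}^2$ and is nonincreasing. On a peakon of height $c$, the integrals of $\mathsf e$ and $u^3$ are $c^2/3$ and $2c^3/3$. The fluxes $J_1,J_2,J_3$ have integrals $2c^2$, $c^3/3$ and $2c^4/3$. The last two right-hand sides have integrals $-4\nu c^2/3$ and $-4\nu c^3$. All these densities are continuous from $H^1$ to $L^1$.

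\subsection{Monotonicity property}
We measure the distance to a sum of decoupled peakons by
$$\mathcal Q(m)=\iint e^{-|x-x'|}\big(1-e^{-|x-x'|}\big)\,dm(x)\,dm(x').$$

\begin{Lem}[Interaction Functional]\label{mor}
The functional $\mathcal V=\iint_{x<x'}u^3(x)u(x')\,dx\,dx'$ satisfies $\dot{\mathcal V}\le-\mathcal D$, where
$$\mathcal D=\iiint_{x_1<x_2<x_3}e^{x_1-x_3}\,(uu_\ell)(x_1)\,u(x_2)\,(uu_r)(x_3)\ge0 .$$
Along sequences of measures of mass $M$, $\mathcal D\to0$ implies $\mathcal Q\to0$. Consequently, for every $\alpha>0$, the set $\{t>0:\ \mathcal Q>\alpha\}$ has a measure bounded independently of $\nu$.
\end{Lem}

\begin{proof}
By \eqref{laws}, $\dot{\mathcal V}\le-\int(uJ_3-u^3J_1)$. The integrand factorizes:
$$uJ_3-u^3J_1=\frac u4\,(3h+3h_x-u^2)(3h-3h_x-u^2).$$
An integration by parts gives
$$3h+3h_x-u^2=2\int_x^{+\infty}e^{x-x'}uu_r\,dx',\qquad 3h-3h_x-u^2=2\int_{-\infty}^xe^{x'-x}uu_\ell\,dx' .$$
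This proves the inequality.

Suppose that $\mathcal Q\ge\alpha$ along a sequence, and split the integral in $x$ into unit intervals. Those of mass at most $\alpha'$ contribute at most $C\alpha'$ in total, and there are at most $M/\alpha'$ others. So one interval contributes a fixed positive amount. After translation, a weak limit has $\mathcal Q>0$, and hence two points in its support. Between them $u_\ell$ and $u_r$ are positive, so $\liminf\mathcal D>0$ by Fatou's lemma. The last assertion follows from $\int_0^{+\infty}\mathcal D\,dt\le\mathcal V(0)$.
\end{proof}

\begin{Lem}[Decoupled States]\label{dec}
Let $m^i\in\mathcal M^+$ have mass $M$, with $\mathcal Q(m^i)\to0$. Along a subsequence, there are masses $\pi_1\ge\pi_2\ge\dots\ge0$, and points $x_n^i$ whose mutual distances tend to infinity, such that
$$\Big\|G*m^i-\sum_n\pi_nG(\cdot-x_n^i)\Big\|_{H^1}\to0,\qquad \sum_kz^k\lim_iI_k(m^i)=e^{(M-\sum\pi_n)z}\prod_n(1+\pi_nz).$$
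\end{Lem}

\begin{proof}
Every weak limit of translates of $m^i$ has $\mathcal Q=0$, so it is a multiple of a Dirac mass. We extract these masses successively, each time centering a unit interval of nearly maximal remaining mass. The largest mass of the remainder in a unit interval then tends to zero with the number of steps. The first claim follows from $\|G*\mu\|_{H^1}^2=\int G*\mu\,d\mu$. For the second, the kernel of $I_k$ tends to $0$ if two points belong to the same atom, and to $1$ if all the points are far apart. The other configurations have negligible measure.
\end{proof}

\subsection{Evolution of the invariants}

\begin{Lem}[Averaged Equations]\label{avg}
For $k\ge1$, we have $|\dot I_k-2\nu(MI_{k-1}-kI_k)|\le C_k\nu\mathcal Q$. Consequently, as $\nu\to0$ with $\nu t$ bounded,
\begin{equation}\label{gen}
\sum_kI_k(m(t))z^k=e^{Mz(1-e^{-2\nu t})}\sum_kI_k(m_0)\big(ze^{-2\nu t}\big)^k+o(1),
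\end{equation}
coefficient by coefficient and uniformly in $t$.
\end{Lem}

\begin{proof}
Write $k!\,I_k=\int\mathcal K_k\,dm^{\otimes k}$, where $\mathcal K_k$ is symmetric. This kernel is $C^{1,1}$, since it vanishes to second order when two points meet. The inviscid part of $\dot I_k$ is a $(k+1)$-linear form in $m$. Its symmetrized kernel vanishes off the diagonals, because $I_k$ is conserved by all multipeakons \cite[Theorem 2.10]{LS}. As $m(t)$ is a function, this part is zero. Hence $k!\,\dot I_k=\nu\int\Delta\mathcal K_k\,dm^{\otimes k}$.

For ordered points, put $q_l=e^{x_l-x_{l+1}}$. Both $\Delta\mathcal K_k$ and
$$2\sum_{l=1}^k\mathcal K_{k-1}(x_1,\dots,\widehat{x_l},\dots,x_k)-2k\mathcal K_k$$
are polynomials in the $q_l$. At a vertex of $[0,1]^{k-1}$, both equal $4$ if exactly one $q_l$ equals $1$, and both vanish otherwise. Their difference is therefore bounded by $C_k\sum q_l(1-q_l)$. This proves the inequality.

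By Lemma \ref{mor}, $\nu\int_0^t\mathcal Q\,dt'\to0$ when $\nu t$ is bounded. Solving the triangular linear system gives \eqref{gen}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}
Put $\beta(t)=e^{-2\nu t}$ and $\vartheta(t)=(1-\beta)/(2\nu)$, so that $\dot\vartheta=\beta$.

\emph{Step 1: the amplitudes.} By Lemma \ref{mor} there is a sequence with $\nu\to0$, $\nu t\to0$ and $\mathcal Q\to0$. Lemmas \ref{dec} and \ref{avg} then give
$$\sum_kI_k(m_0)z^k=e^{rz}\prod_n(1+2c_nz),\qquad r=M-\sum2c_n\ge0 .$$
In particular $k!\,I_k(m_0)\ge r^k$. Choose a bounded interval, of length $l$, outside which $m_0$ has mass at most $\alpha$. If $n\ge2$ of the points lie in this interval, then $\mathcal K_k\le(l/(n-1))^{2(n-1)}\le C_\alpha(\alpha/M)^n$. Hence $k!\,I_k(m_0)\le C_\alpha(2\alpha)^k$ for every $\alpha>0$, and so $r=0$.

Now take any sequence with $\nu\to0$, $\nu t$ bounded and $\mathcal Q\to0$. Comparing the zeros in Lemma \ref{dec} and in \eqref{gen}, we find
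\begin{equation}\label{free}
\Big\|u(t)-\beta\sum_nc_ne^{-|\cdot-x_n|}\Big\|_{H^1}\to0,
\end{equation}
where the mutual distances of the $x_n$ tend to infinity.

It suffices to prove the theorem along subsequences. Since $E$ is nonincreasing and $|u_x|\le u$, \eqref{free} shows that $\|u(t)\|_{H^1}\to0$ if $\nu\to0$ and $\nu t\to+\infty$. This settles that case. We assume from now on that $\nu_it_i$ has a finite limit. Choose $\alpha_i\to0$ so slowly that $\{\mathcal Q>\alpha_i\}$ has measure at most $\frac12\sqrt{t_i}$. The other times in $[0,2t_i]$ will be called \emph{free}. Then \eqref{free} holds uniformly over the free times.

\emph{Step 2: the positions.} Let $\psi=\arctan e^{x/2}$, so that $G*\psi'\le2\psi'$ and $|\psi''|\le\psi'$. By \eqref{laws}, $\int\psi(\pm x-(2M+1)t)u\,dx$ is nonincreasing. So, up to the time $2t_i$, the mass outside an interval $|x|\le Ct_i$ is $o(1)$. We may take all the $x_n$ in this interval. Let $\chi$ be a cutoff such that $\chi(x/t_i)=1$ for $|x|\le2Ct_i$, and set
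$$\Psi(t)=3\int\big(\beta^{-2}x^2\mathsf e-\vartheta\beta^{-3}xu^3\big)\chi(x/t_i)\,dx+\vartheta^2\sum_nc_n^4 .$$
At free times,
$$\Psi=\sum_nc_n^2(x_n-c_n\vartheta)^2+o(t_i^2).$$
By \eqref{laws}, $\dot\Psi=O(t_i)$ at all times. At free times, the dissipation cancels the derivatives of the powers of $\beta$, up to $o(t_i)$. The remaining terms give
$$\dot\Psi=2\beta\sum_n\big(x_nc_n^3-x_nc_n^3-\vartheta c_n^4+\vartheta c_n^4\big)+o(t_i)=o(t_i).$$
Since $\Psi(0)=o(t_i^2)$, we get $\Psi=o(t_i^2)$ on $[0,2t_i]$. Hence $x_n=c_n\vartheta+o(t_i)$ at free times, for each $n$.

\emph{Step 3: the staircase.} Let $\phi\in C_b^2(\R)$. By the first law in \eqref{laws} and Step 2, for all $t\le2t_i$,
\begin{equation}\label{massl}
\begin{aligned}
\int\phi\Big(\frac x{t_i}\Big)u(t)\,dx&=M\phi(0)+\sum_n\int_0^t\frac{2c_n^2\beta^2}{t_i}\,\phi'\Big(\frac{c_n\vartheta}{t_i}\Big)dt'+o(1)\\
&=\sum_n\Big[2c_n\beta\,\phi\Big(\frac{c_n\vartheta}{t_i}\Big)+4\nu\int_0^{c_n\vartheta}\phi\Big(\frac x{t_i}\Big)dx\Big]+o(1).
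\end{aligned}
\end{equation}
Taking $t=t_i=\tau/\nu$, we obtain \eqref{stair}.

\emph{Step 4: there are no exceptional times.} Consider free times $t=t_i+o(t_i)$. The atoms in \eqref{massl} are exactly the masses of the peakons in \eqref{free}. So the rest of $u$, on the scale $t_i$, converges to a measure without atoms. The peakons are ordered by their speeds, and the order among equal ones does not affect $\mathcal V$. Therefore $\mathcal V(t)$ has the same limit along all such sequences.

Choose free times $t_i'\le t_i-1$ and $t_i''\ge t_i+1$, within $\sqrt{t_i}$ of $t_i$. Then
$$\int_{t_i-1}^{t_i+1}\mathcal D\,dt\le\mathcal V(t_i')-\mathcal V(t_i'')\to0 .$$
So $\mathcal D\to0$, and hence $\mathcal Q\to0$, along some times $t_i+o(1)$. By Lemma \ref{cauchy}(ii), $\mathcal Q(t_i)\to0$. After enlarging $\alpha_i$, the time $t_i$ is free, and Steps 1 and 2 complete the proof.\hfill$\square$

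\subsection*{Appendix. Proof of Lemma \ref{profile}}
The change $V\mapsto\sqrt c\,V(\sqrt c\,s)$ reduces the problem to $c=1$ and gives the scaling law. Let $V$ solve \eqref{FS}, so that $V\sim|s|$ at infinity. Put $Q=V''$, $w=-V'$, $P=1-w^2$ and $\phi=P^{1/p}$, and write $Q=\theta(w)$. Since $p\ge1$, we have $-C\phi/P^2\le\phi_{ww}<0$. The equation gives $V=\frac p2P/\theta+\theta_w$ and
\begin{equation}\label{A1}
\theta_{ww}=\theta^{-2}\Big(\frac p2P\theta_w+bw\theta\Big).\tag{A.1}
\end{equation}
Define
\begin{equation}\label{A2}
g=\frac{pP\phi}{2\theta}+\phi\theta_w-\phi_w\theta=V\phi+\partial_s\phi .\tag{A.2}
\end{equation}
Equation \eqref{A1} is equivalent to $g_w=-\phi_{ww}\theta$. Thus $g$ is strictly increasing in $w$, and it has limits $g_+<g_-$ as $s\to\pm\infty$.

\emph{The tails.} Let $\mu=\exp\int_0^sV$. Then $(\mu Q')'=-bV'Q\mu$. If $Q'\le0$ at a point where $V'<0$, then $Q'<0$ to the left of it, which contradicts $\int Q=2$. So $Q'>0$ near $s=-\infty$, that is $VQ<\frac p2P$. There $g\ge V\phi$ and
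$$|g_s|\le C\phi Q^2/P^2\le Cg/V^3 .$$
Hence $g_-$ is finite. We apply l'H\^opital's rule to $(\mu\phi)'=\mu g$, and then to $(\mu Q)'=\frac p2\mu\phi^p$. This gives
$$V\phi\to g_\pm,\qquad V^bQ\to\frac p2\,g_\pm^p\qquad\text{as }s\to\pm\infty .$$
In particular $g_+\ge0$. The two tail limits exist, and the one at $-\infty$ is the larger.

\emph{Uniqueness and contraction.} For two solutions, $k=(\theta_1-\theta_2)/\phi$ and $\mathcal G=g_1-g_2$ satisfy the cooperative system
$$k_w=\frac{pP}{2\theta_1\theta_2}\,k+\frac{\mathcal G}{\phi^2},\qquad \mathcal G_w=|\phi_{ww}|\,\phi\,k .$$
Moreover $k\to0$ as $w\to1$, since $\theta\le CP/V$ there. If $k\mathcal G\ge0$ at some point where $(k,\mathcal G)\ne0$, then $|k|$ increases afterwards, which is impossible. So either the two solutions coincide, or $k\mathcal G<0$ everywhere. In the second case $\mathcal G$ keeps its sign and $|\mathcal G|$ is strictly decreasing. This gives uniqueness and the stated inequalities.

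\emph{Existence.} Fix $g_0\ge0$. With a large $C_1$, put
$$\gamma=g_0+C_1(1+w)^{1/p},\qquad \underline\theta=\frac{pP\phi}{2\gamma},\qquad \overline\theta=C_1\sqrt P .$$
A direct computation shows that $\overline\theta$ is an upper solution of \eqref{A1}. The function $\underline\theta\le\overline\theta$ is a lower solution if $\phi\underline\theta_{ww}+\gamma_w\ge0$. To check this, write $\underline\theta=(1-w)^{b/p}k_0(w)$. The first factor is convex and $C^1$, and $|\partial_w^ik_0|\le CC_1^{-1}(1+w)^{1-i}$ for $i\le2$. So $\phi\underline\theta_{ww}\ge-CC_1^{-1}(1+w)^{1/p-1}\ge-\gamma_w$.

The right-hand side of \eqref{A1} grows linearly in $\theta_w$. By the method of lower and upper solutions \cite{DH}, there is a solution on $[-1+r,1-r]$ which lies between $\underline\theta$ and $\overline\theta$ and equals $\underline\theta$ at the endpoints. At the left endpoint $\theta_w\ge\underline\theta_w$. So \eqref{A2} gives $g\ge g_0-o(1)$ there as $r\to0$, and hence everywhere.

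Letting $r\to0$, we obtain a solution on $]-1,1[$ with $\underline\theta\le\theta\le\overline\theta$ and $g\ge g_0$. Define $s$ by $ds=-dw/\theta$, and let $V=\frac p2P/\theta+\theta_w$. Then $V$ solves the differential equation in \eqref{FS}. The variable $s$ covers $\R$. Otherwise $V'=\pm1$ and $V''=0$ at a finite point, and $V$ would be affine. Finally $\theta\ge\underline\theta$ and the tail asymptotics give $g_+\le g_0$. Thus $g_+=g_0$, and every $\kappa=\frac p2g_0^p$ is attained.

\emph{The case $b=3$.} Here the equation integrates twice. After a translation,
$$V''+VV'=s,\qquad V^2=s^2+C_2-2V' .$$
Therefore $V^2P=V^2-(s-Q)^2\to C_2\mp2$ as $s\to\pm\infty$. Since $p=2$, these limits are $\kappa$ and $\Phi_1(\kappa)$, and so $\Phi_1(\kappa)=\kappa+4$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993).
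\bibitem{CQ} Y. Chen and Z. Qiao, Orbital stability of peakons for the $b$-family of equations, arXiv:2612.21373 (2026).
\bibitem{CK} G. M. Coclite and K. H. Karlsen, On the well-posedness of the Degasperis-Procesi equation, \emph{J. Funct. Anal.} 233 (2006).
\bibitem{CS} A. Constantin and W. Strauss, Stability of peakons, \emph{Comm. Pure Appl. Math.} 53 (2000).
\bibitem{DH} C. De Coster and P. Habets, \emph{Two-Point Boundary Value Problems: Lower and Upper Solutions}, Elsevier, 2006.
\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, A new integrable equation with peakon solutions, \emph{Theoret. and Math. Phys.} 133 (2002).
\bibitem{ET} J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa-Holm equation, \emph{Adv. Math.} 235 (2013).
\bibitem{EM} K. El Dika and L. Molinet, Stability of multipeakons, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
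\bibitem{HS} D. D. Holm and M. F. Staley, Wave structure and nonlinear balances in a family of evolutionary PDEs, \emph{SIAM J. Appl. Dyn. Syst.} 2 (2003); arXiv:nlin/0202059.
\bibitem{K} A. Kabakouala, Stability in the energy space of the sum of $N$ peakons for the Degasperis-Procesi equation, arXiv:1601.07674.
\bibitem{KM} V. I. Karpman and E. M. Maslov, Perturbation theory for solitons, \emph{Sov. Phys. JETP} 46 (1977).
\bibitem{KN} C. J. Knickerbocker and A. C. Newell, Shelves and the Korteweg-de Vries equation, \emph{J. Fluid Mech.} 98 (1980).
\bibitem{KP} S. B. Kuksin and A. L. Piatnitski, Khasminskii-Whitham averaging for randomly perturbed KdV equation, \emph{J. Math. Pures Appl.} 89 (2008).
\bibitem{LL} Z. Lin and Y. Liu, Stability of peakons for the Degasperis-Procesi equation, \emph{Comm. Pure Appl. Math.} 62 (2009).
\bibitem{LS} H. Lundmark and J. Szmigielski, Degasperis-Procesi peakons and the discrete cubic string, \emph{Int. Math. Res. Pap.} 2005, no. 2.
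\bibitem{MM} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, \emph{Arch. Ration. Mech. Anal.} 157 (2001).
\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations, \emph{Comm. Math. Phys.} 231 (2002).
\bibitem{Mo} L. Molinet, A rigidity result for the Holm-Staley $b$-family of equations with application to the asymptotic stability of the Degasperis-Procesi peakon, \emph{Nonlinear Anal. Real World Appl.} 50 (2019); arXiv:1810.01775.
\bibitem{OS} O. A. Oleinik and V. N. Samokhin, \emph{Mathematical Models in Boundary Layer Theory}, Chapman \& Hall/CRC, 1999.
\bibitem{Tao} T. Tao, Two remarks on the generalised Korteweg de-Vries equation, \emph{Discrete Contin. Dyn. Syst.} 18 (2007).
\bibitem{XZ} Z. Xin and P. Zhang, On the weak solutions to a shallow water equation, \emph{Comm. Pure Appl. Math.} 53 (2000).
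\end{thebibliography}
\end{document}
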